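# A short proof of stability for the colored Jones polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garoufalidis and Lê proved that the colored Jones polynomial of an alternating link is stable to all orders, with effectively computable limits. We prove this using only Yamada's expansion of a cabled crossing and Wenzl's recursion. The proof gives an explicit error term for every color, and it extends to all $A$-adequate links. We also rederive the Nahm sum formula for the $0$-limit.

## 1. Introduction

Let $J_{K,n}(q)$ be the unreduced colored Jones polynomial of a link $K$, with each component colored by the $(n+1)$-dimensional representation of $\mathfrak{sl}_2$. Let $\hat J_n$ be $J_{K,n}$ divided by its lowest monomial. Following [GL], the sequence $(\hat J_n)$ is *stable* if there are $\Phi_0,\Phi_1,\ldots\in\mathbb Z((q))$ such that, for every $k$, the lowest degree of
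$$q^{-k(n+1)}\Big(\hat J_n-\sum_{j\le k}\Phi_j\,q^{j(n+1)}\Big)$$
tends to $+\infty$ with $n$. One then sets $F_K(x,q)=\sum_j\Phi_jx^j$.

**Previous results.** Dasbach and Lin [DL] conjectured the case $k=0$ for alternating knots. Armond [Ar] proved that case for all $A$-adequate links; see also Rozansky [Ro] and Hajij [Ha]. Walsh [Wa] and Beirne [Be] computed the next two limits for certain pretzel knots.

The main theorem of Garoufalidis and Lê [GL, Theorem 1.4] says that $(\hat J_n)$ is stable for every alternating link, and that the $\Phi_j$ and $F_K$ can be effectively computed from any reduced alternating diagram. I know of no proof other than theirs. It uses an $R$-matrix state sum whose exponent grows only linearly in some directions. These directions require a partition of the "$k$-bounded states" and an induction over a poset of "seeds" [GL, §§8–10].

**Result.** Write $\binom a2=a(a-1)/2$, which is nonnegative for every integer $a$.

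**Theorem 1.** *Let $D$ be a diagram of $K$ with $c$ crossings. Suppose that $D$ is*

*(a) reduced and alternating, or more generally*

*(b) $A$-adequate.*

*Then there are series $\Phi_j\in q^{-c\binom{j+1}2}\mathbb Z[[q]]$, effectively computable from $D$, such that for all $n,m\ge0$*
$$\hat J_n-\sum_{j<m}\Phi_j\,q^{j(n+1)}\ \in\ q^{\,m(n+1)-c\binom{m+1}2}\,\mathbb Z[[q]].\tag{1}$$

Taking $m=k+1$ gives stability, so part (a) contains the Garoufalidis–Lê theorem.

**What is new.**

- The proof of (a), which is complete in §§2–4. We write $\hat J_n$ as a sum whose exponent grows quadratically in every direction. One induction (Proposition 4) shows that each term is a power series in a shift of $q^n$. There is no region of linear growth to analyze.
- The estimate (1). In [GL, Theorem 1.15] a bound of this shape is deduced from $q$-holonomicity, with unspecified constants and for large $n$ only.
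- Part (b), proved in §5. To my knowledge, only the case $k=0$ was known in this generality.

Lemmas 2 and 3 below are known, and Hajij [Ha] used them together for $k=0$. We include their proofs. Section 6 rederives the Nahm sum for $\Phi_0$ [GL, Theorem 1.10] and is not needed for Theorem 1. No result of [GL] is used anywhere.

## 2. Expanding the crossings

### Standard facts

We use the Kauffman bracket $\langle\cdot\rangle$ in the variable $A$, and put
$$t=-A^{-2},\qquad q=t^2,\qquad \Delta_r=t^{-r}\,\frac{1-q^{r+1}}{1-q},$$
$$(q)_n=\prod_{i=1}^n(1-q^i),\qquad {n\brack k}=\frac{(q)_n}{(q)_k(q)_{n-k}}.$$
A loop has value $t+t^{-1}$. Let $e_i$ be the Temperley–Lieb generators. Let $f_r$ be the Jones–Wenzl idempotent, drawn as a *box* on $r$ strands; $f_0$ and $f_1$ are identities. We use the following facts and their left–right reflections [We; Li, Ch. 13].

- **(J1)** A box vanishes if two adjacent strands at the same end are joined. It absorbs any box of the same or smaller size placed on its strands.
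- **(J2)** Closing up $r-j$ strands on one side of $f_r$ gives $(\Delta_r/\Delta_j)f_j$.
- **(J3)** For $r\ge2$ and $g=f_{r-1}\otimes1$, we have $f_r=g-\dfrac{\Delta_{r-2}}{\Delta_{r-1}}\,g\,e_{r-1}\,g$.

Let $\langle D\rangle_n$ be the bracket of the $n$-cable of $D$, with $f_n$ on each component. It equals $J_{K,n}$ up to a sign and a power of $A$.

The $A$-smoothing of all crossings of $D$ produces the *$A$-circles*. Let $s$ be their number. The diagram is *$A$-adequate* if every crossing joins two different $A$-circles. Reduced alternating diagrams are $A$-adequate [Li, Prop. 5.3]. From now on $D$ is $A$-adequate.

### Networks

A *network* $S$ is a closed, crossingless planar diagram with boxes. Let $\ell(S)$ be the number of loops obtained by replacing every box by the identity, and put
$$[S]=t^{\ell(S)}\langle S\rangle .$$
Absorbing a box changes neither $\langle S\rangle$ nor $\ell(S)$, so we do it freely.

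Apply (J3) to a box $f_r$ of $S$, and call the two resulting networks $S'$ and $S''$. Then $\ell(S')=\ell(S)$. Also $\ell(S'')=\ell(S)\pm1$, because a saddle move changes the number of planar loops by one. Hence
$$[S]=[S']-q^{\varepsilon}\,\frac{1-q^{r-1}}{1-q^{r}}\,[S''],\qquad \varepsilon=\tfrac12\big(1+\ell(S)-\ell(S'')\big)\in\{0,1\}.\tag{2}$$

**Lemma 2** (cf. [Ar]). *For every network $S$, the value $[S]$ is a computable rational function of $q$ lying in $\mathbb Z[[q]]$.*

*Proof.* If all boxes have size at most $1$, then $[S]=(1+q)^{\ell(S)}$. Otherwise use (2) and induct on the sum of $3^r$ over the boxes $f_r$. ∎

**Lemma 3** (Yamada [Ya]; see [Ha, §3]). *A crossing of two $n$-cables, with $f_n$ on all four ends, equals*
$$A^{n^2}\sum_{k=0}^n(-t)^kq^{\binom k2}{n\brack k}B_k .$$
*Here $B_k$ has the same four boxes, $n-k$ strands along each arc of the $A$-smoothing, and $k$ strands along each arc of the $B$-smoothing.*

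*Proof.* Suppose an $m\times m$ grid of crossings remains. Smooth the $m$ crossings on an outermost over-strand. If two neighboring ones are smoothed differently, a strand turns back into a box, possibly after sliding under the other over-strands. So only the all-$A$ and all-$B$ choices survive.

In either case, an outermost under-strand now starts at the same box as the other $m-1$ over-strands. By (J1), its $m-1$ crossings must be smoothed in the same way as the first $m$. We get $A^{\pm(2m-1)}$ times an $(m-1)\times(m-1)$ grid, with one more pair of $A$-arcs or $B$-arcs respectively.

Thus the coefficient of $B_k$ is that of $X^k$ in $A^{n^2}\prod_{m=1}^n(1-tq^{m-1}X)$. Apply the $q$-binomial theorem. ∎

### The expansion

Let $\mathbf k=(k_v)\in\mathbb N^c$ be indexed by the crossings, and put
$$|\mathbf k|=\sum_vk_v,\qquad h(\mathbf k)=\sum_v\binom{k_v}2 .$$
If all $k_v\le n$, let $S_{n,\mathbf k}$ be the network with $B_{k_v}$ at each crossing $v$, and put
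$$u_{n,\mathbf k}=(-1)^{|\mathbf k|}\prod_v{n\brack k_v}\cdot t^{sn+|\mathbf k|}\langle S_{n,\mathbf k}\rangle .$$
Otherwise put $u_{n,\mathbf k}=0$. By Lemma 3,
$$A^{-cn^2}t^{sn}\langle D\rangle_n=\sum_{\mathbf k}q^{h(\mathbf k)}u_{n,\mathbf k}.$$

We have $\ell(S_{n,\mathbf 0})=sn$, and raising one $k_v$ by $1$ is a saddle move. By adequacy, the first such move merges two loops. Therefore
$$t^{sn+|\mathbf k|}\langle S_{n,\mathbf k}\rangle=q^d\,[S_{n,\mathbf k}],\qquad d=\tfrac12\big(sn+|\mathbf k|-\ell(S_{n,\mathbf k})\big)\in\mathbb N,\tag{3}$$
with $d\ge1$ when $\mathbf k\ne\mathbf 0$. By Lemma 2, $u_{n,\mathbf k}\in q\mathbb Z[[q]]$ for $\mathbf k\neq\mathbf 0$, while $u_{n,\mathbf 0}=(1+q+\dots+q^n)^s$. So the sum above has lowest term $1$, and
$$\hat J_n=A^{-cn^2}t^{sn}\langle D\rangle_n=\sum_{\mathbf k\in\mathbb N^c}q^{h(\mathbf k)}\,u_{n,\mathbf k},\qquad u_{n,\mathbf k}\in\mathbb Z[[q]].\tag{4}$$

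## 3. Each term is a power series in a shift of $q^n$

**Proposition 4.** *Fix $\mathbf k$ and let $N=|\mathbf k|$. There is a computable rational function $U_{\mathbf k}(y)$ of $q$ and $y$, lying in $\mathbb Z[[q,y]]$, such that*
$$u_{n,\mathbf k}=U_{\mathbf k}(q^{\,n+1-N})\qquad\text{for all }n\ge N.$$

*Proof for reduced alternating $D$.* In a connected alternating diagram, the $A$-circles bound the faces of one checkerboard color. Put infinity in a face of the other color. If $D$ is disconnected, do this for each piece and draw the pieces side by side. The $A$-circles then bound disjoint empty discs. Orient each circle counterclockwise, and give it a base point away from the crossings.

**Patterns.** A *pattern* $P$ consists of:

- marked points on the circles, labelled O ("out") or I ("in"), such that each circle has equally many of the two kinds and at most $N$ of each;
- disjoint arcs and loops outside the discs, where the arcs join all the marked points in pairs, regardless of their labels.

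For $n\ge N$, define a network $P_n$ as follows. Run a cable along each circle, starting with $n$ strands at the base point. At an O, the outermost strand leaves the cable and follows the arc. At an I, the arc joins the cable as its new outermost strand. Put a box across the cable at the base point and between any two consecutive marked points.

The innermost $n-N$ strands never leave their cable, so
$$\ell(P_n)=\ell(P_N)+s(n-N).\tag{5}$$

We have $S_{n,\mathbf k}=P_n$ for a single pattern $P$ and all $n\ge N$. In this pattern, the crossing $v$ contributes the letters $\mathrm O^{k_v}\mathrm I^{k_v}$ to each of its two circles, and the extra boxes are absorbed.

Put $y=q^{n+1-N}$. By (5), the exponent $d$ in (3) is independent of $n\ge N$. Moreover
$${n\brack k_v}=\prod_{i=1}^{k_v}\frac{1-q^{N-i}y}{1-q^i}.\tag{6}$$
So it suffices to prove the following.

**Claim.** *For every pattern $P$, one computable rational function in $\mathbb Z[[q,y]]$ gives $[P_n]$ for all $n\ge N$.*

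Read the labels on each circle as a word, starting at the base point. An *inversion* is an I followed, not necessarily immediately, by an O in the same word. We induct on the number of inversions.

*No inversions.* Each word has the form $\mathrm O^j\mathrm I^j$. All boxes on a circle are absorbed into the box $f_n$ at its base point. The innermost $n-N$ strands of this box close up around an empty disc. By (J2) and (5),
$$[P_n]=\Big(\frac{1-q^Ny}{1-q^{N+1}}\Big)^{s}\,[P_N].$$
The factor $[P_N]$ does not depend on $n$ and is covered by Lemma 2.

*At least one inversion.* Some word contains consecutive letters IO. The cable has widths $r-1,\ r,\ r-1$ before, between and after them. At most $N-1$ letters O precede this pair, so
$$r-1=(n+1-N)+i,\qquad\text{with } i\ge0\text{ independent of }n.$$
Apply (J3) to the middle box $f_r$.

- In the first term, the strand that enters at I leaves at O without meeting a box. This is $P'_n$, where $P'$ is obtained by deleting the two letters and joining their arc ends.
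- In the second term, the first arc is attached to the preceding box and the second arc to the following box. The widths are now $r-1,\ r-2,\ r-1$. This is $P''_n$, where $P''$ has OI in place of IO.

So (2) reads
$$[P_n]=[P'_n]-q^\varepsilon\,\frac{1-q^iy}{1-q^{i+1}y}\,[P''_n],$$
and $\varepsilon$ is independent of $n$ by (5). The coefficient lies in $\mathbb Z[[q,y]]$, and both $P'$ and $P''$ have fewer inversions than $P$. ∎

For example, $U_{\mathbf 0}=\big(\frac{1-y}{1-q}\big)^s$, and $U_{\mathbf k}=-q\,\frac{1-y}{1-q^2}\big(\frac{1-qy}{1-q}\big)^s$ when $|\mathbf k|=1$.

## 4. Proof of Theorem 1(a)

Write $U_{\mathbf k}(y)=\sum_jU_{\mathbf k,j}\,y^j$ with $U_{\mathbf k,j}\in\mathbb Z[[q]]$. Define
$$F_K(x,q)=\sum_{\mathbf k}q^{h(\mathbf k)}\,U_{\mathbf k}(xq^{-|\mathbf k|}),\qquad\text{that is,}\qquad \Phi_j=\sum_{\mathbf k}q^{h(\mathbf k)-j|\mathbf k|}\,U_{\mathbf k,j}.$$
Completing the square gives
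$$h(\mathbf k)-j|\mathbf k|=\sum_v\binom{k_v-j}2-c\binom{j+1}2.\tag{7}$$
Hence the sum defining $\Phi_j$ converges and lies in $q^{-c\binom{j+1}2}\mathbb Z[[q]]$. Its coefficient of $q^i$ involves only the finitely many $\mathbf k$ for which (7) is at most $i$. So $\Phi_j$ and $F_K$ are effectively computable.

Fix $n$ and $m$, and put $y_{\mathbf k}=q^{n+1-|\mathbf k|}$. By (4),
$$\hat J_n-\sum_{j<m}\Phi_jq^{j(n+1)}=\sum_{\mathbf k}q^{h(\mathbf k)}\Big(u_{n,\mathbf k}-\sum_{j<m}U_{\mathbf k,j}\,y_{\mathbf k}^{\,j}\Big).$$
The expression in parentheses always lies in $y_{\mathbf k}^m\,\mathbb Z[[q]]$. If $|\mathbf k|\le n$, this follows from Proposition 4. If $|\mathbf k|>n$, it holds for each term separately, because $y_{\mathbf k}$ is a nonpositive power of $q$.

So the summand indexed by $\mathbf k$ has lowest degree at least
$$m(n+1)+h(\mathbf k)-m|\mathbf k|\ \ge\ m(n+1)-c\binom{m+1}2,$$
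by (7). This is (1). ∎

This completes the proof of the Garoufalidis–Lê stability theorem. The remaining two sections are independent supplements.

## 5. Adequate links: proof of Theorem 1(b)

Only the proof of Proposition 4 used alternation. We now prove that proposition for any $A$-adequate $D$.

The circles may be nested. So we allow the arcs of a pattern to meet a circle on either side, and a strand leaves or joins the cable on that side. Then $S_{n,\mathbf k}$ comes from a pattern with no loops and $2N$ arcs, each joining two different circles. Put $z=(-t)^{n+1-N}$, so that $y=z^2$.

**Removing inversions.** If consecutive letters IO lie on the same side, use (J3) as before. Its coefficients lie in $\mathbb Z[[t,z]]$.

For opposite sides we need one more identity. Expanding the left factor $g$ in the last term of (J3) gives, by induction on $r$,
$$f_r=\sum_{p=1}^r(-1)^{r-p}\frac{\Delta_{p-1}}{\Delta_{r-1}}\;e_p\cdots e_{r-1}\,g .$$
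Multiply on the left by $g'=1\otimes f_{r-1}$, which kills $e_2,\dots,e_{r-1}$:
$$f_r=g'g+\frac{(-1)^{r-1}}{\Delta_{r-1}}\;g'\,e_1\cdots e_{r-1}\,g .$$
In both terms, the two boxes are joined by $r-2$ strands, one of the two arcs is attached to the preceding box, and the other to the following box. So both terms are patterns with the same arcs and with OI in place of IO. With $i$ as in §3, the second coefficient is
$$(-t)^iz\,\frac{1-q}{1-q^{i+1}y}.$$

Thus $\langle S_{n,\mathbf k}\rangle$ is a fixed $\mathbb Z[[t,z]]$-linear combination of values $\langle P_n\rangle$, where each $P$ has no inversions. A loop of such a $P$ is made of at least two of the original $2N$ arcs, because each of them joins different circles. So $P$ has at most $N$ loops.

**Patterns without inversions.** A circle $C$ with word $\mathrm O^j\mathrm I^j$ carries one box $f_n$ and a band of $n-j$ strands running all the way around. We claim that deleting this band, so that $f_n$ becomes $f_j$, divides the bracket by $\Delta_n/\Delta_j$.

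To see this, expand everything inside $C$ into crossingless matchings of the marked points on its inner side. If a matching joins two O's or two I's, it joins two adjacent strands of the box, and both brackets vanish. Otherwise it closes up the inner strands parallel to the band, and the claim follows by applying (J2) to both networks.

Deleting all the bands leaves a network $T$ independent of $n$. Write $j_C$ for the value of $j$ on $C$. Since $P$ has $\sum_Cj_C$ arcs, we have $\ell(T)\le N+\sum_Cj_C$. By Lemma 2,
$$t^{sn+N}\langle P_n\rangle=\prod_C\frac{1-q^Ny}{1-q^{j_C+1}}\cdot t^{N+\sum_Cj_C}\langle T\rangle$$
is a fixed element of $\mathbb Z[[t,z]]$. Together with (6), this gives a computable rational function $R\in\mathbb Z[[t,z]]$ with $u_{n,\mathbf k}=R(t,(-t)^{n+1-N})$ for all $n\ge N$.

**Parity.** By (4), $u_{n,\mathbf k}$ is even in $t$. Hence $R(-t,t^m)=R(t,(-t)^m)$ for all $m\ge1$. A nonzero element of $\mathbb Z[[t,z]]$ is nonzero at $z=t^m$ for all large $m$, since its lowest power of $z$ dominates.

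Taking $m$ even therefore gives $R(-t,z)=R(t,z)$, and taking $m$ odd gives $R(-t,z)=R(t,-z)$. So $R$ is even in both variables, that is, $R\in\mathbb Z[[q,y]]$. This proves Proposition 4, and §4 applies unchanged. ∎

## 6. The Nahm sum for $\Phi_0$

Let $D$ be connected, reduced and alternating, with $c\ge1$. Shade the faces bounded by the $A$-circles, and take any unshaded face as the unbounded one.

Consider labellings $\lambda$ of the faces by integers, with label $0$ on the unbounded face. For an edge $\eta$, let $\lambda_\eta$ be the sum of the labels on its two sides. Call $\lambda$ *admissible* if every $\lambda_\eta\ge0$. Put
$$Q(\lambda)=\frac12\sum_{\text{unshaded corners }\{\eta,\eta'\}}\lambda_\eta\lambda_{\eta'},$$
$$L(\lambda)=\sum_{p\text{ shaded}}\lambda(p)+\sum_{p\text{ unshaded}}\Big(\frac{\deg p}2-1\Big)\lambda(p).$$
These are the forms of [GL]. When $2Q$ is expanded in the face labels, every mixed term occurs twice. So $2Q\equiv\sum_{p\text{ unshaded}}\deg(p)\lambda(p)^2\equiv2L\pmod 2$.

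**Theorem 5** ([GL, Theorem 1.10]). *The function $Q+L$ is nonnegative and proper on the admissible labellings, and*
$$\Phi_0=(q)_\infty^c\sum_{\lambda\text{ admissible}}(-1)^{2L(\lambda)}\frac{q^{Q(\lambda)+L(\lambda)}}{\prod_\eta(q)_{\lambda_\eta}}.$$

*Proof.* Step 1 follows the idea of [GL, §5]. The other steps recover their state sum directly from the bracket.

**Step 1: flows.** Orient the edges counterclockwise around the shaded faces. Draw each crossing with its shaded corners on the left and right, and with its four edges ending vertically. The left edges then point up and the right edges point down.

Write $a,b,a',b'$ for the values of $\lambda_\eta$ on the lower left, lower right, upper left and upper right edges at a crossing $v$. Then
$$a+b'=a'+b=:\lambda_v,$$
so $(\lambda_\eta)$ is a flow. The boundaries of the bounded faces form a basis of the integer flows. So admissible labellings correspond bijectively to nonnegative integer flows.

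Let $\tau_\eta$ be the total turning of $\eta$, measured in counterclockwise full turns. A simple directed cycle $\gamma$ with $\kappa$ unshaded corners makes a clockwise half turn at each of them. Hence
$$\sum_{\eta\in\gamma}\tau_\eta=\frac\kappa2\pm1,$$
with the plus sign when $\gamma$ is counterclockwise. Applying this to the face boundaries gives $L=\sum_\eta\tau_\eta\lambda_\eta$ and $\sum_\eta\tau_\eta=s$.

On the flow $\gamma$ we therefore have $Q+L=\kappa\pm1$. If $\kappa=0$, then $\gamma$ is an $A$-circle and the sign is plus. The case $\kappa=1$ is excluded by adequacy. So $Q+L\ge1$ on $\gamma$.

Every nonnegative flow is a sum of simple directed cycles, and $Q+L$ is superadditive on nonnegative flows. Thus $Q+L\ge\max_\eta\lambda_\eta$, which proves the first assertion.

**Step 2: edge weights.** We use the standard arrow model of the bracket [Ka]. Label each vertical strand $0$ (up) or $1$ (down). A cup or cap has weight $t^{-1/2}$ if its arrows run counterclockwise, $t^{1/2}$ if they run clockwise, and $0$ if they conflict. Zigzags have weight $1$ and loops have total weight $t+t^{-1}$, so summing over labels computes the bracket.

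In this model $e_i$ kills $00$ and $11$, and acts on $(01,10)$ by $\left(\begin{smallmatrix}t&1\\1&t^{-1}\end{smallmatrix}\right)$. For a binary word $\omega$, let $\operatorname{inv}\omega$ count the pairs with a $1$ before a $0$. The common kernel of the $e_i$ on $n$ strands is spanned by the vectors
$$w_j=\sum_{\omega\text{ with }j\text{ ones}}(-t)^{\operatorname{inv}\omega}\,\omega,\qquad w_j^Tw_j={n\brack j}.$$
By (J1) and (J3), $f_n$ is a symmetric projection onto this kernel. So $f_n=\sum_jw_jw_j^T/{n\brack j}$.

Put a box at both ends of every edge, and let $\lambda_\eta$ count the arrows running against $\eta$. A half turn reverses a word and exchanges $0$ with $1$, which preserves $\operatorname{inv}$. So the two vectors $w$ facing into the edge pair to $t^{-(n-2\lambda_\eta)\tau_\eta}{n\brack\lambda_\eta}$. Including the two denominators, the edge has weight
$$t^{-(n-2\lambda_\eta)\tau_\eta}\Big/{n\brack\lambda_\eta}.\tag{8}$$

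**Step 3: crossing weights.** A single crossing is $A\sigma$, where $\sigma=1-te_i$. So a cabled crossing has weight $A^{n^2}M$, where
$$M=(w_{a'}\otimes w_{n-b'})^T\,X\,(w_a\otimes w_{n-b}).$$
Here $X$ is the product of $n^2$ factors $\sigma$ that moves the letters of the left block, one at a time, through the right block. It preserves the number of ones, so $M=0$ unless $a+b'=a'+b$.

In the rescaled basis $(-t)^{-\operatorname{inv}\omega}\omega$, the map $\sigma$ fixes $00$ and $11$, and
$$10\mapsto01,\qquad 01\mapsto q\cdot10+(1-q)\cdot01 .$$
Thus a $1$ passes through the block without changing it. A $0$ entering a block with $m$ ones emerges as $0$ with weight $q^m$. With total weight $1-q^m$ it emerges as $1$ and leaves $m-1$ ones behind.

The block starts with $n-b$ ones and must end with $a'$. So exactly $b'$ of the $n-a$ zeros must emerge as zeros, which requires $\lambda_v\le n$. For any input word, the total weight of these outcomes is
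$$\frac{(q)_{n-b}}{(q)_{a'}}\sum_{a'\le m_1\le\dots\le m_{b'}\le n-b}q^{m_1+\dots+m_{b'}}=\frac{(q)_{n-b}}{(q)_{a'}}\;q^{a'b'}{n-a\brack b'} .$$

In the rescaled basis, the coefficients of $w_a\otimes w_{n-b}$ sum to $(-t)^{ab}{n\brack a}{n\brack b}$. The covector $(w_{a'}\otimes w_{n-b'})^T$ takes the value $(-t)^{-a'b'}$ on each output word of the required type. Multiplying these three quantities gives
$$M=\frac{(-t)^{ab+a'b'}\,(q)_n^2}{(q)_a(q)_b(q)_{a'}(q)_{b'}\,(q)_{n-\lambda_v}}.\tag{9}$$

**Step 4: the limit.** Multiply (8) over the $2c$ edges and (9) over the $c$ crossings, and normalize as in (4). This gives
$$\hat J_n=\sum_{\substack{\lambda\text{ admissible}\\ \text{all }\lambda_v\le n}}(-1)^{2Q(\lambda)}\frac{q^{Q(\lambda)+L(\lambda)}}{\prod_\eta(q)_{\lambda_\eta}}\cdot\frac{\prod_\eta(q)_{n-\lambda_\eta}}{\prod_v(q)_{n-\lambda_v}} .$$
The last fraction lies in $\mathbb Z[[q]]$ and tends to $(q)_\infty^c$ for each fixed $\lambda$. By Step 1, only finitely many $\lambda$ affect a given power of $q$, so we may let $n\to\infty$ term by term. Since $2Q\equiv2L\pmod2$, the formula follows. ∎
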